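\documentclass[aps,prl,onecolumn,showkeys,nofootinbib]{revtex4-1}
\usepackage{amsfonts, amssymb, amsmath, mathtools}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ob}{{\bar{0}}}

\begin{document}

\title{The elliptic solid-on-solid determinant from a count of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Galleas's single determinant formula for the partition
function of the elliptic solid-on-solid model with domain-wall boundaries. Once its
poles are cleared, the determinant is a theta function of the dynamical parameter.
Linear algebra locates all of its zeros but one, and quasi-periodicity supplies the last.
\end{abstract}

\keywords{Elliptic integrable systems, domain-wall boundaries, theta functions}

\maketitle

\section{Introduction}

Domain-wall boundaries entered the theory of solvable lattice models with Korepin's
study of the six-vertex model \cite{Korepin}, and Izergin solved Korepin's recursion by
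a determinant \cite{Izergin}. The same boundaries can be imposed on Baxter's elliptic
\emph{solid-on-solid} (\textsc{sos}) model \cite{Baxter}, whose weights carry an extra
\emph{dynamical parameter} $\tau$. Its partition function has been written as a sum over
permutations \cite{PRS, Rosengren}, as a sum of Frobenius determinants \cite{Rosengren}
and as a multiple integral \cite{G13}. In \cite{G16a} Galleas expressed it, for the
$L \times L$ lattice, through one determinant $\det(\Omega\, \Omega_{red}^{-1})$ of size
$L(L+3)/2$. He later found continuous families of such formulae \cite{G16b} and further
variants \cite{G18}.

The derivation in \cite{G16a} extracts two functional equations from the dynamical
Yang-Baxter algebra and combines them into a linear system. Cramer's rule then gives
ratios of partition functions, and the difficulty is to pass from these ratios to the
partition function itself. This is done by separation of variables. It rests on the
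assertion that a quotient of two large determinants is independent of an auxiliary
spectral parameter, and on an asymptotic formula from \cite{G13}. In \cite{G16b, G18}
the missing factor is fixed by differential conditions in the spectral parameters.

In this letter we keep Galleas's linear system, but we fix the spectral parameters and
vary $\tau$. The key observation is that the rank of $\Omega$ drops to at most $L+1$ at
$\tau = -(L+2)\gamma$. This accounts for all but $L+1$ zeros of $\det \Omega$, and $L$
of the others come from the partition function. The formula of \cite{G16a}, which is
Eq.~\eqref{Z} below, follows with both auxiliary parameters left free. No operator
algebra, separation of variables or asymptotic analysis is needed. The argument is an
instance of the classical \emph{identification of factors} \cite{Kratt}.

We quote three standard facts: the count of the zeros of a theta function, Baxter's
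symmetry of the partition function, and Frobenius's determinant. The last serves only to
show that $\Omega_{red}$ is invertible. Everything else is proved here.

\section{The model}

Fix a nome $p = e^{-\omega}$ with $\omega > 0$ and let
$[x] \coloneqq \frac{1}{2} \sum_{n \in \mathbb{Z}} (-1)^{n-\frac{1}{2}}
p^{(n+\frac{1}{2})^2} e^{-(2n+1)x}$. This odd entire function has simple zeros at the
points of $\Lambda = \ii \pi \mathbb{Z} + \omega \mathbb{Z}$ and no others. An entire
function $F$ is a \emph{theta function of order $n$ and norm $t$} if
\[
F(x + \ii \pi) = (-1)^n F(x) \; , \qquad
F(x + \omega) = (-1)^n e^{2(nx - t) + n \omega} F(x) \; .
\]
Classically, these are exactly the functions $c\, [x - t_1] \cdots [x - t_n]$ with
$t_1 + \dots + t_n = t$; see \cite[Sec.~2]{Rosengren}. In particular, two of them are
equal if they agree at $n$ points which are distinct modulo $\Lambda$ and whose sum is
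not in $t + \Lambda$. We refer to this as \emph{interpolation}. Parameters are generic
unless specialized, and all formulae are identities of meromorphic functions.

A state is an array of integers $n_{i,j}$, $0 \leq i,j \leq L$, in which neighbors
differ by $\pm 1$. The domain-wall conditions are $n_{0,k} = n_{k,0} = k$ and
$n_{L,k} = n_{k,L} = L-k$. For $1 \leq i,j \leq L$, the face $(i,j)$ is the
$2 \times 2$ block with upper left entry $n = n_{i-1,j-1}$. With $x = x_i - \mu_j$ and
$\lambda = \tau + (n+1)\gamma$, its weight is
\begin{equation} \label{BW}
w \begin{pmatrix} n & n \pm 1 \\ n \pm 1 & n \pm 2 \end{pmatrix} = [x + \gamma] , \quad
w \begin{pmatrix} n & n \pm 1 \\ n \mp 1 & n \end{pmatrix}
  = \frac{[\lambda \pm \gamma][x]}{[\lambda]} , \quad
w \begin{pmatrix} n & n \pm 1 \\ n \pm 1 & n \end{pmatrix}
  = \frac{[\lambda \mp x][\gamma]}{[\lambda]} .
\end{equation}
The partition function $Z_\tau(X)$, with $X = \{x_1, \dots, x_L\}$, is the sum over
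states of the product of the $L^2$ face weights.\footnote{The heights of \cite{G16a} are
$h_{L+1-i,j+1} = \tau + n_{i,j}\gamma$. On the right-hand sides of the table of weights
there, $\tau$ must be read as the local dynamical parameter $\lambda$. Iterating
\eqref{rec} gives the sum over permutations found in \cite{G13}, which confirms that
$Z_\tau$ is the function studied in \cite{G13, G16a}.}
It equals $1$ for $L=0$. By Baxter's star-triangle argument, $Z_\tau$ is symmetric in
the $x_i$ and symmetric in the $\mu_j$ \cite[Prop.~3.1]{Rosengren}. We abbreviate
\[
\theta \coloneqq \tau + (L+1)\gamma \; , \quad
S \coloneqq \sum_{k=1}^L (x_k - \mu_k) \; , \quad
a(x) \coloneqq \prod_{j=1}^L [x - \mu_j + \gamma] \; , \quad
b(x) \coloneqq \prod_{j=1}^L [x - \mu_j] \; .
\]

\emph{Recursion.} We first repeat Korepin's argument, in the form given in
\cite{Rosengren}. The row $n_{1,0}, \dots, n_{1,L}$ goes from $1$ to $L-1$, so it has
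exactly one descending step, say the $k$-th. Up to a factor free of $x_1$, the faces
$(1,j)$ then contribute
\begin{equation} \label{row}
[\tau + k\gamma - x_1 + \mu_k] \prod_{j<k} [x_1 - \mu_j + \gamma] \prod_{j>k} [x_1 - \mu_j] \; .
\end{equation}
The faces $(j,1)$ contribute a similar product, with each $x_1 - \mu_j$ replaced by
$x_j - \mu_1$. By symmetry, $Z_\tau$ is therefore a theta function of order $L$ in each
$x_i$, with norm $\sum_k \mu_k + \tau + \gamma$, and in each $\mu_j$, with norm
$\sum_k x_k - \tau - \gamma$.

At $x_1 = \mu_1 - \gamma$ only $k=1$ survives in \eqref{row}. Then $n_{1,1} = 0$, which
freezes the first row and column of faces and leaves a domain-wall lattice of size
$L-1$. The corner has weight $[\gamma][\tau + 2\gamma]/[\tau + \gamma]$, and the factors
$[\tau + (j \pm 1)\gamma]/[\tau + j\gamma]$ of the other frozen faces telescope. At
$x_1 = \mu_L$ only $k = L$ survives. Then $n_{1,L-1} = L$, which freezes the first row
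and the last column and leaves a domain-wall lattice with heights raised by one. Now the
corner has weight $[\gamma]$ and the other frozen faces are of the first type in
\eqref{BW}. Write $Z^{(i)}_\tau$ for the partition function of size $L-1$ with $x_i$ and
$\mu_L$ removed. Using symmetry once more, we get
\begin{align}
Z_\tau(X) \big|_{x_i = \mu_L - \gamma} &= \frac{[\gamma][\theta]}{[\tau + L\gamma]}
\prod_{j<L} [x_i - \mu_j] \prod_{k \neq i} [x_k - \mu_L] \; Z^{(i)}_\tau \; , \label{K1} \\
Z_\tau(X) \big|_{x_i = \mu_L} &= a(\mu_L) \prod_{k \neq i} [x_k - \mu_L + \gamma] \;
Z^{(i)}_{\tau + \gamma} \; . \label{K2}
\end{align}
It follows that
\begin{equation} \label{rec}
Z_\tau(X) = \sum_{i=1}^L \frac{[\gamma][\tau + L\gamma + \mu_L - x_i]}{[\tau + L\gamma]}
\prod_{j<L} [x_i - \mu_j]
\prod_{k \neq i} \frac{[x_k - \mu_L + \gamma][x_i - x_k + \gamma]}{[x_i - x_k]} \;
Z^{(i)}_\tau \; .
\end{equation}
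Indeed, every term has the same order and norm in $\mu_L$ as $Z_\tau$. At
$\mu_L = x_i + \gamma$ only the $i$-th term remains, and it equals \eqref{K1}.
Interpolation gives \eqref{rec}.

\emph{Dependence on $\tau$.} We need three properties of
$P_\tau(X) \coloneqq Z_\tau(X) \prod_{k=1}^L [\tau + k\gamma]$. The first appears in
\cite[Cor.~5.4]{Rosengren}.
\begin{enumerate}
\item[(i)] $P_\tau(X)$ is a theta function of $\tau$ of order $L$ and norm
$S - \frac{1}{2} L(L+1)\gamma$.
\item[(ii)] $P_\tau(y + \gamma, \dots, y + L\gamma) = c \prod_{k=1}^L [\tau + \mu_k - y]$,
where $c \neq 0$ is independent of $\tau$.
\item[(iii)] $P_{-\gamma}(X) = (-1)^L \prod_{k=1}^L [k\gamma] \prod_{i,j=1}^L [x_i - \mu_j]$.
\end{enumerate}
Each is proved by induction on $L$. Property (i) is read off from \eqref{rec}. So is
(ii), because for $x_k = y + k\gamma$ the factor $[x_i - x_{i+1} + \gamma]$ removes
every term with $i < L$. In (iii) both sides have order $L$ and norm $\sum_k x_k$ in
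$\mu_L$. They agree at the $L$ points $\mu_L = x_i + \gamma$ by \eqref{K1} and the
induction hypothesis, since there $[\gamma][\theta] = -[x_i - \mu_L][L\gamma]$.

\section{Functional framework}

Introduce a further variable $x_0$ and put
$X_r^0 \coloneqq \{x_0, \dots, x_L\} \setminus \{x_r\}$. We use a single functional
equation, called \emph{type D} in \cite{G16a}:
\begin{equation} \label{eqD}
a(x_0) \, Z_{\tau + \gamma}(X) = \sum_{r=0}^L \frac{[\theta + x_0 - x_r]}{[\theta]} \;
\frac{b(x_r) \prod_{k=1}^L [x_r - x_k + \gamma]}{\prod_{k=0, \, k \neq r}^L [x_r - x_k]} \;
Z_\tau(X_r^0) \; .
\end{equation}
Such equations are known to imply recursions like \eqref{rec} \cite{G13, Lamers}. Here
we go the other way, by interpolation in $x_0$. The right-hand side is entire in $x_0$,
because the terms $r=0$ and $r=i$ have opposite residues at $x_0 = x_i$ and every term
has the quasi-periodicity of order $L$ and norm $\sum_k \mu_k - L\gamma$. The left-hand
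side has the same order and norm. It is thus enough to compare the two sides at
$x_0 = \mu_1, \dots, \mu_L$, and by symmetry at $x_0 = \mu_L$. There the term $r = 0$
vanishes. By \eqref{K2}, the term $r = i$ is $a(\mu_L)$ times the $i$-th term of
\eqref{rec} with $\tau$ replaced by $\tau + \gamma$. This proves \eqref{eqD}.

Next we form Galleas's linear system, eliminating $Z_{\tau + \gamma}$ between two copies
of \eqref{eqD} as in \cite{G16b, G18}. Take $L+2$ variables $x_k$, indexed by the
ordered set $I = \{0 < 1 < \dots < L < \ob\}$, and one unknown $z_{lm} = z_{ml}$ for
each pair of distinct indices. With all indices running over $I$, define the linear forms
\begin{equation} \label{C}
D_{lm} \coloneqq \sum_{r \neq m} C^m_{lr} \, z_{rm} \; , \qquad
C^m_{lr} \coloneqq \frac{[\theta + x_l - x_r]}{[\theta][x_r - x_l + \gamma]} \, \rho_{rm} \; ,
\qquad
\rho_{rm} \coloneqq b(x_r) \,
\frac{\prod_{k \neq m} [x_r - x_k + \gamma]}{\prod_{k \neq r,m} [x_r - x_k]} \; ,
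\end{equation}
\begin{equation} \label{E}
E_{lm} \coloneqq \frac{a(x_m)}{a(x_l)} \, D_{lm} - D_{ml} \qquad (l < m) \; .
\end{equation}
The denominator $[x_r - x_l + \gamma]$ in \eqref{C} cancels against a factor of
$\rho_{rm}$. Let $Y_{lm}$ be the set of the $L$ variables other than $x_l$ and $x_m$.
If $z_{rs} = Z_\tau(Y_{rs})$ for all pairs, then \eqref{eqD} says that
$D_{lm} = a(x_l) Z_{\tau + \gamma}(Y_{lm})$, and so every $E_{lm}$ vanishes. By
homogeneity,
\begin{equation} \label{null}
z_{rs} = P_\tau(Y_{rs}) \quad \text{solves all the equations} \quad E_{lm} = 0 \; .
\end{equation}

We define $\Omega$ as the coefficient matrix of the forms $E_{lm}$, with the row and the
column of the pair $\{0, \ob\}$ deleted. Its size is $d_L \coloneqq L(L+3)/2$, and we
set $\Omega_{red} \coloneqq \Omega|_{\tau = -\gamma}$. At the point
\begin{equation} \label{point}
x_0 = \mu_1 - 2\gamma \; , \qquad x_\ob = \mu_1 - \gamma \; ,
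\end{equation}
$\Omega$ is, entry by entry, the matrix of \cite{G16a}. The Appendix lists its blocks.

\section{Determinant representation}

We now factor $\Delta \coloneqq \det([\theta]\Omega) = [\theta]^{d_L} \det \Omega$ as a
function of $\theta$.

\emph{Order and norm.} By \eqref{C}, the entry of $[\theta]\Omega$ in row $\{l,m\}$ and
column $\{r,s\}$ is $[\theta + x_l + x_m - x_r - x_s]$ times a factor, possibly zero,
which is independent of $\theta$. Rows and columns are labelled by the same pairs, so in
each term of the determinant the shifts of $\theta$ add up to zero. Hence $\Delta$ is a
theta function of order $d_L$ and norm $0$.

\emph{A multiple zero.} At $\theta = -\gamma$ we have $C^m_{lr} = \rho_{rm}/[\gamma]$,
which does not depend on $l$. Thus $a(x_m) D_{lm}$ is a linear form $T_m$ depending only
on $m$, and
\[
E_{lm} = \frac{T_m - T_l}{a(x_l)} \; .
\]
The differences of $L+2$ linear forms span a space of dimension at most $L+1$. The
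kernel of $\Omega$ therefore has dimension at least $d_L - (L+1) = d_{L-1}$. After a
constant change of basis, $d_{L-1}$ columns vanish at $\theta = -\gamma$. Hence
$[\theta + \gamma]^{d_{L-1}}$ divides $\Delta$, in the sense that the quotient is entire.

\emph{Zeros of the partition function.} In \eqref{null}, move the terms containing
$z_{0\ob} = P_\tau(X)$ to the right-hand side and multiply by $[\theta]$, so that all
coefficients are entire in $\theta$. Applying the adjugate of $[\theta]\Omega$ and
taking the component $\{L, \ob\}$, we find
\begin{equation} \label{cramer}
\Delta \cdot P_\tau(x_0, \dots, x_{L-1})
= P_\tau(X) \cdot (\text{an entire function of } \theta) \; .
\end{equation}
Suppose first that $x_k = x_0 + k\gamma$ for $1 \leq k \leq L$. By (ii), the zeros of
$P_\tau(X)$ are at $\tau = x_0 - \mu_k$, and those of $P_\tau(x_0, \dots, x_{L-1})$ are
at $\tau = x_0 - \mu_k - \gamma$, modulo $\Lambda$. So $P_\tau(X)$ has no zero in common
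with $P_\tau(x_0, \dots, x_{L-1})$ or with $[\theta + \gamma]$. Since a period cell is
compact, this remains true for the $x_k$ in a neighborhood of such a point. In that
neighborhood, \eqref{cramer} and the previous step show that
$[\theta + \gamma]^{d_{L-1}} P_\tau(X)$ divides $\Delta$.

\emph{The last zero.} By (i), the norm of $P_\tau(X)$ as a function of $\theta$ is
$S + \frac{1}{2}L(L+1)\gamma = S + (d_{L-1} + 1)\gamma$. The quotient of $\Delta$ by
$[\theta + \gamma]^{d_{L-1}} P_\tau(X)$ is thus a theta function of order
$d_L - d_{L-1} - L = 1$ and norm $-S - \gamma$. In other words,
\begin{equation} \label{factor}
[\theta]^{d_L} \det \Omega
= \kappa \; [\theta + \gamma]^{d_{L-1}} \, [\theta + \gamma + S] \; P_\tau(X) \; ,
\end{equation}
with $\kappa$ independent of $\tau$. By analytic continuation in the $x_k$,
\eqref{factor} holds identically. The factor multiplying $\kappa$ involves neither $x_0$
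nor $x_\ob$, so these two variables may be given any values at which $\Omega$ is
regular, such as \eqref{point}.

\emph{Invertibility.} It remains to see that $\kappa \neq 0$, that is, that
$\det \Omega$ does not vanish identically. It suffices to do so under the specialization
\eqref{point}. We use induction on $L$ and set $x_L = \mu_L$, where all entries are
regular. Then $b(x_L) = 0$, so $C^m_{lL} = 0$ for all $l$ and $m$. Consequently $\Omega$
is block triangular when the pairs are sorted according to whether they contain $L$.

Consider first the pairs not containing $L$; there are none if $L = 1$. Put
$q_r = [x_r - \mu_L + \gamma]$, and let primes denote the quantities of size $L-1$ with
the same $\theta$. Then $a(x_r) = q_r \, a'(x_r)$ and $C^m_{lr} = q_r \, C'^{\,m}_{lr}$.
Hence $E_{lm}(z) = q_l^{-1} E'_{lm}(z')$ with $z'_{rs} = q_r q_s z_{rs}$. This block is
therefore $\Omega'$ up to nonzero row and column factors, and it is invertible by
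induction.

The block of the pairs containing $L$ is $(C^L_{lr})_{l,r \neq L}$, with row $l$
multiplied by $a(\mu_L)/a(x_l) \neq 0$ for $l < L$ and by $-1$ for $l = \ob$. We apply
Frobenius's formula \cite{Frobenius}, \cite[Sec.~2]{Rosengren},
\[
\det_{1 \leq i,j \leq n} \frac{[u_i - v_j + t]}{[u_i - v_j]}
= [t]^{n-1} \Big[ t + \sum_i (u_i - v_i) \Big] \,
\frac{\prod_{i<j} [u_i - u_j][v_j - v_i]}{\prod_{i,j} [u_i - v_j]} \; ,
\]
with $n = L+1$, $u_l = x_l - \gamma$, $v_r = x_r$ and $t = \theta + \gamma$. Its
products cancel those in the $\rho_{rL}$ and leave
\[
\det_{l,r \neq L} C^L_{lr}
= \frac{[\theta + \gamma]^L \, [\theta - L\gamma]}{[\theta]^{L+1}}
\prod_{r \neq L} b(x_r) \; .
\]
By continuity this also holds at \eqref{point}, where it is nonzero. The induction is
complete.

Since $\kappa \neq 0$, Eq.~\eqref{factor} and (iii) show that $\Omega_{red}$ is
invertible. We divide \eqref{factor} by its value at $\tau = -\gamma$, where
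$\theta = L\gamma$, and insert (iii). For every $L \geq 1$ this gives
\begin{align} \label{Z}
Z_\tau(X) = {} & (-1)^L
\left( \frac{[(L+1)\gamma]}{[\tau + (L+2)\gamma]} \right)^{d_{L-1}}
\left( \frac{[\tau + (L+1)\gamma]}{[L\gamma]} \right)^{d_L}
\prod_{i,j=1}^L [x_i - \mu_j] \prod_{k=1}^L \frac{[k\gamma]}{[\tau + k\gamma]} \nonumber \\
& \times
\frac{[\sum_{l=1}^L (x_l - \mu_l) + (L+1)\gamma]}{[\sum_{l=1}^L (x_l - \mu_l) + \tau + (L+2)\gamma]}
\; \det \left( \Omega \, \Omega_{red}^{-1} \right) \; .
\end{align}
The identity holds for generic $x_0$ and $x_\ob$, and it holds at the point
\eqref{point}, where it is the main result of \cite{G16a}.

\section{Concluding remarks}

The factorization \eqref{factor} explains each factor in \eqref{Z}. The exponent $d_L$
is the size of $\Omega$, and $d_{L-1}$ comes from its loss of rank at
$\tau = -(L+2)\gamma$. The factor containing $\sum_l (x_l - \mu_l)$ is the zero forced
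by quasi-periodicity. The double product is the value of $P_\tau$ at $\tau = -\gamma$,
which is why that point is the right one for normalization.

The independence of $\det(\Omega \, \Omega_{red}^{-1})$ from $x_0$ and $x_\ob$ also has
a plain reason: both variables enter \eqref{factor} only through $\kappa$, which cancels
and never has to be computed. In \cite{G16a} this independence is an input to the
separation of variables, whereas here it is a consequence of the proof.

\appendix
\section{Entries of the matrix}

This Appendix only matches notation with \cite{G16a}. Put $a_r = a(x_r)$ and
\[
f_{rs} = \frac{[x_r - x_s + \gamma]}{[x_r - x_s]} \; , \qquad
g_{rs} = \frac{[\gamma][\theta + x_r - x_s]}{[\theta][x_r - x_s]} \; .
\]
Then \eqref{C} reads $C^m_{ll} = b(x_l) \prod_{k \neq l,m} f_{lk}$ and, for $r \neq l$,
$C^m_{lr} = -g_{lr} \, b(x_r) \prod_{k \neq l,m,r} f_{rk}$. At the point \eqref{point},
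with $y_k = x_k - \mu_1$ for $1 \leq k \leq L$, we have
\begin{gather*}
a_\ob = 0 , \quad a_0 = b(x_\ob) , \quad f_{0\ob} = 0 , \quad
f_{\ob 0} = \frac{[2\gamma]}{[\gamma]} , \quad
g_{\ob 0} = \frac{[\theta + \gamma]}{[\theta]} , \quad
g_{0 \ob} = - \frac{[\theta - \gamma]}{[\theta]} , \\
f_{\ob k} = \frac{[y_k]}{[y_k + \gamma]} , \quad
f_{0k} = \frac{[y_k + \gamma]}{[y_k + 2\gamma]} , \quad
f_{k \ob} = \frac{[y_k + 2\gamma]}{[y_k + \gamma]} , \quad
f_{k0} = \frac{[y_k + 3\gamma]}{[y_k + 2\gamma]} .
\end{gather*}
From now on $l$, $m$, $s$ are distinct elements of $\{1, \dots, L\}$ with $l < m$. Order
both rows and columns as follows: first the pairs $\{l, \ob\}$, then the pairs $\{l,m\}$
lexicographically, and last the pairs $\{0,l\}$. This splits the matrix as
\[
\Omega = \begin{pmatrix}
\mathcal{F} & \mathcal{I} & \mathcal{G} \\
\bar{\mathcal{I}} & \mathcal{K} & \mathcal{J} \\
\bar{\mathcal{F}} & \bar{\mathcal{J}} & \bar{\mathcal{G}}
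\end{pmatrix} \; .
\]
Let $e_s = f_{s0} f_{s\ob}$ and $\Phi_r^{A} = b(x_r) \prod_k f_{rk}$, where $k$ runs over
the elements of $\{1, \dots, L\}$ other than $r$ and those listed in $A$. By \eqref{E},
the nonzero entries are
\begin{align*}
\mathcal{F}_{l,l} &= - f_{\ob 0} \, \Phi_\ob^{l} \; , &
\bar{\mathcal{F}}_{l,l} &= - \frac{a_l}{a_0} \, g_{0 \ob} \, \Phi_\ob^{l} \; , \\
\mathcal{I}_{l,\{l,s\}} &= g_{\ob s} \, f_{s0} \, \Phi_s^{l} \; , &
\bar{\mathcal{J}}_{l,\{l,s\}} &= - \frac{a_l}{a_0} \, g_{0s} \, f_{s \ob} \, \Phi_s^{l} \; , \\
\bar{\mathcal{G}}_{l,l} &= - f_{l \ob} \, \Phi_l^{l} \; , &
\bar{\mathcal{G}}_{l,s} &= g_{ls} \, f_{s \ob} \, \Phi_s^{l} \; , \\
\bar{\mathcal{I}}_{\{l,m\},l} &= g_{m \ob} \, f_{\ob 0} \, \Phi_\ob^{lm} \; , &
\bar{\mathcal{I}}_{\{l,m\},m} &= - \frac{a_m}{a_l} \, g_{l \ob} \, f_{\ob 0} \, \Phi_\ob^{lm} \; , \\
\mathcal{K}_{\{l,m\},\{l,s\}} &= g_{ms} \, e_s \, \Phi_s^{lm} \; , &
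\mathcal{K}_{\{l,m\},\{m,s\}} &= - \frac{a_m}{a_l} \, g_{ls} \, e_s \, \Phi_s^{lm} \; , \\
\mathcal{G}_{l,l} &= g_{\ob 0} \, \Phi_0^{l} \; , &
\mathcal{K}_{\{l,m\},\{l,m\}} &= \frac{a_m}{a_l} \, e_l \, \Phi_l^{lm} - e_m \, \Phi_m^{lm} \; .
\end{align*}
The block $\mathcal{J}$ vanishes because $f_{0\ob} = 0$. With the values above inserted,
these are the entries displayed in \cite{G16a}.

For example, when $L = 1$ the Weierstrass addition formula gives
\[
\det \Omega = \mathcal{F} \bar{\mathcal{G}} - \mathcal{G} \bar{\mathcal{F}}
= \frac{[2\gamma][\gamma]^2 \, [\theta + y_1 + \gamma][\theta - y_1 - \gamma]}{[\theta]^2 \, [y_1 + \gamma]} \; .
\]
Then \eqref{Z} yields $Z_\tau = [\gamma][\tau + \gamma - x_1 + \mu_1]/[\tau + \gamma]$,
in agreement with \eqref{BW}. The appendix of \cite{G16a} prints this value with the
opposite sign of $x_1 - \mu_1$, a misprint which does not affect its main formula.

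\end{document}
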